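# Cell Decomposition and Quantifier Elimination over Prime Power Rings in Polynomial Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the solutions in $\mathbb Z_p^n$ of $s$ polynomial congruences mod $p^\ell$, of degree at most $d$, are parametrized without repetition by $(sd)^n(n^np\ell)^{O(n^2)}$ triangular polynomial maps. These maps can be found in space polynomial in the sparse input size, with $p$ and $\ell$ written in binary. As a consequence, a block of quantifiers over $\mathbb Z/p^\ell\mathbb Z$ can be eliminated at singly exponential cost, and sentences with a bounded number of blocks can be decided in $\mathbf{PSPACE}$. This remains true when counting quantifiers are allowed. The best general bound we know of in the literature is exponential space. The key step shows that each new variable multiplies the required $p$-adic precision by only $O(n^2)$, whatever the degrees involved.

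## 1 Introduction

Over $\mathbb R$, feasibility is in $\mathbf{PSPACE}$ [Can88], and a bounded number of quantifier blocks can be eliminated at singly exponential cost [Ren92, BPR96]. Avendaño, Ibrahim, Rojas, and Rusek [AIRR] pointed out how far the $p$-adic bounds lag behind. They also located an obstacle in the rings $\mathbb Z/p^\ell\mathbb Z$: their Corollary 1.3 and Conjecture 2 both turn on beating the factor $p^{\ell n}$ from exhaustive search. We prove analogues of the real theorems over these rings, for arbitrary polynomials in any number of variables.

**Definition 1.1.** A map $\varphi=(\varphi_1,\dots,\varphi_n)$ is *triangular* if
$$\varphi_j(t)=p^{k_j}t_j+\tilde\varphi_j(t_{j+1},\dots,t_n),$$
with integers $k_j\ge0$ and integer polynomials $\tilde\varphi_j$. We then call $\varphi(\mathbb Z_p^n)$ a *cell*. The map $\varphi$ is injective, and the cell has Haar measure $p^{-\sum k_j}$. The cell has *order $N$* if $\sum k_j\le N$ and each $\tilde\varphi_j$ has degree at most $N$ and coefficients in $[0,p^N)$.

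A *formula with $\omega$ blocks* is a Boolean combination of congruences $f_a\equiv0 \bmod p^{\ell_a}$, preceded by $\omega$ quantifiers, each binding a tuple of variables. A quantifier is $\exists$, $\forall$, or a *counting quantifier* "for a fraction greater than $\theta$ of all tuples", with $\theta\in\mathbb Q$. Variables range over $\mathbb Z_p$ or, equivalently, over $\mathbb Z/p^\ell\mathbb Z$ with $\ell=\max\ell_a$. The *size* of an input is its bit length, with polynomials written sparsely and all numbers, including $p$ and the $\ell_a$, written in binary. ⋄

Throughout, $s$ is the number of polynomials, $d\ge1$ bounds their degrees, $n$ is the total number of variables, and $\Lambda:=2spd\ell$. Implied constants are absolute. Space bounds refer to work space, since the output may be exponentially long.

**Theorem 1.2.**

**0.** *For any $f_1,\dots,f_s\in\mathbb Z[x_1,\dots,x_n]$, the set*
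$$S:=\{x\in\mathbb Z_p^n\mid f_1(x)\equiv\cdots\equiv f_s(x)\equiv0 \bmod p^\ell\}$$
*is a disjoint union of at most $(sd)^n(n^np\ell)^{O(n^2)}$ cells of order $N:=n(12n(n+1))^n\ell$. For each of the corresponding maps $\varphi$, all coefficients of all $f_a\circ\varphi$ are divisible by $p^\ell$.*

**1.** *These cells can be computed deterministically in time $\mathrm{size}^{O(1)}\Lambda^{O(n^5)}$, and also in space $\mathrm{size}^{O(1)}$.*

**2.** *Given a formula with $\omega$ blocks, we can write the set it defines as a disjoint union of cells, and find an equivalent quantifier-free formula over $\mathbb Z_p$. This can be done in time $\mathrm{size}^{O(1)}\Lambda^{(2n)^{O(\omega+1)}}$, and also in space $((2n)^\omega\,\mathrm{size})^{O(1)}$.*

**3.** *For each fixed $\omega$, deciding sentences with $\omega$ blocks is in $\mathbf{PSPACE}$. The exact number of solutions mod $p^\ell$ of a formula with $\omega$ blocks can also be computed in polynomial space.*

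A single element of $\mathbb Z/p^\ell\mathbb Z$ can have exponentially many bits. So guessing a root only puts feasibility in $\mathbf{NEXP}$, and exhaustive search needs exponential space. The restriction to ring operations matters: if bitwise operations on $\mathbb Z/2^\ell\mathbb Z$ are allowed too, feasibility is $\mathbf{NEXP}$-complete [KFB16]. The counting quantifiers have no counterpart in real quantifier elimination, because volumes in a semi-algebraic family need not be semi-algebraic.

Exponential precision is what one needs to compute local densities.

**Corollary 1.3.** *Let $f\in\mathbb Z[x_1,\dots,x_n]$ be a form of degree at least $2$ defining a non-singular projective hypersurface, and let $M_\ell$ be its number of primitive roots mod $p^\ell$. Then the rational number $\lim_{\ell\to\infty}p^{-\ell(n-1)}M_\ell$ can be computed from $(f,p)$ in polynomial space. It is nonzero iff $f$ has a non-trivial root over $\mathbb Q_p$.*

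**Example 1.4.** The congruence $x_1\equiv x_2^2 \bmod p^\ell$ defines a single cell, although one needs exponentially many (in $\ell$) products of balls to partition its solutions.

The bound in Assertion (0) must be exponential in $n$. If $p^\ell$ divides the polynomial $\varphi_1\cdots\varphi_n$, then by Gauss' Lemma the cell lies in $\prod p^{a_j}\mathbb Z_p$ for some $a$ with $\sum a_j=\ell$. So the points $(p^{a_1},\dots,p^{a_n})$ with $\sum a_j=\ell$ lie in distinct cells, and $x_1\cdots x_n$ needs at least $\binom{\ell+n-1}{n-1}$ cells. Similarly, for $p\ge d$ the $n$ polynomials $\prod_{0\le i<d}(x_j-i)$ need at least $d^n$. ⋄

### 1.1 Related Work and the Idea of the Proof

In one variable, the roots mod $p^\ell$ form at most $d$ balls [BLQ13], and they can be counted in time $(d\ell\log p)^{O(1)}$ [KRRZ20, DMS19]. Robelle, Rojas, and Zhu count points on curves with separated variables [RRZ21]. The work closest to Assertions (0) and (1) is that of Chakrabarti and Saxena [CS23]. They describe all roots mod $p^\ell$ in time polynomial in $p$ and $\ell$ when both $n$ and $d$ are constant.

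Cell decomposition and quantifier elimination over $\mathbb Q_p$ are due to Cohen, Macintyre, and Denef [Coh69, Mac76, Den86]; see [Dub93, Egi93] for complexity. Those results are exact, whereas ours hold at a prescribed precision. However, their variable-by-variable elimination does not give singly exponential bounds.

We take from Cohen and Denef the idea of locating a ball by a derivative that is nearly linear on it. Parametrizations controlled by Taylor coefficients go back to Yomdin; see [Yom08, CCL15].

Our construction never projects. It passes from a variety to a level set inside it, and differentiates along the level set. The order of differentiation is limited by the precision, and not by the degree. The difficulty is that a derivative of order $i$ has roughly the $2i$-th power of a Jacobian in its denominator. So the precision appears to be squared at every step, which would give a doubly exponential bound. The Jet Lemma of Section 3 shows that this loss does not occur.

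Characteristic $0$ is essential. Over $\mathbb F_p[[t]]$, the solutions of $x_2\equiv x_1^p \bmod t^\ell$ project onto $p^{\lceil\ell/p\rceil}$ classes of $x_2$ mod $t^\ell$. For $\ell\ge2$ this projection contains no full class mod $t^{\ell-2}$. Since a cell projects onto a ball, at least $p^{\ell/p-1}$ cells are needed.

### 1.2 Future Directions

We do not prove that $\mathtt{FEAS}_{\mathbb Q_{\mathrm{primes}}}$, the problem of detecting roots in $\mathbb Q_p^n$ of arbitrary systems, is in $\mathbf{PSPACE}$. To deduce this from Theorem 1.2 one needs singly exponential bounds on two quantities. The first is the precision at which approximate roots certify true roots (see [CK97] for a doubly exponential bound). The second is the size of the smallest root.

**Conjecture 1.** *A system with a root in $\mathbb Q_p^n$ has one whose coordinates all have valuation at least $-2^{\mathrm{size}^{O(1)}}$.*

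Nor do we settle Conjecture 2 of [AIRR]: for fixed $n$, our time bound is polynomial in $\ell$, $p$, and $d$, but not in $\log p$ and $\log d$. Finally, complex and real feasibility were recently placed in the counting hierarchy [AGS26, Mei26, OAI26]. Our algorithm has $n$ successive rounds of differentiation, and so falls short of the following.

**Conjecture 2.** *Feasibility over $\mathbb Z/p^\ell\mathbb Z$, with $p$ and $\ell$ in binary, is in the counting hierarchy.*

Section 2 collects background and Section 3 proves the Jet Lemma. Assertion (0) is proved in Section 4, Assertion (1) in Section 5, Assertions (2) and (3) in Section 6, and the corollary in Section 7.

## 2 Space-Bounded Computation and $p$-adic Basics

Call an operation *basic* if it has logspace-uniform circuits of polynomial size and polylogarithmic depth. The following are basic [BCP83, Ber84]:

- integer arithmetic, and sorting or filtering a list;
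- iterated sums and products of densely written polynomials;
- iterated products and characteristic polynomials of matrices over $\mathbb Q$ or $\mathbb Z[\eta]$, and inversion of matrices over $\mathbb Q$.

With $p$ and $N$ in unary, it is also basic to compute valuations and to reduce a $p$-integral rational number mod $p^N$. (Invert the denominator mod $p$ by search, then use a geometric series.)

Suppose a computation has $r$ stages, each applying basic operations in parallel to data of total length at most $Z$. Then it runs in time $rZ^{O(1)}$. By recomputing intermediate bits on demand, it also runs in space $r(\log Z)^{O(1)}$ [Bor77].

Write $v:=\mathrm{ord}_p$ and $\mathcal O:=\{z\in\mathbb C_p\mid v(z)\ge0\}$. Elements of $\mathcal O$ are called *integral*. Let $R\langle u\rangle$ be the ring of power series over $R$ whose coefficients tend to $0$. A series in $\mathbb C_p\langle u_1,\dots,u_r\rangle$ with no zero in $\mathcal O^r$ is a unit, and the supremum norm on $\mathcal O^r$ equals the Gauss norm [BGR, §5.1]. This gives the following fact, which we use often.

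**Lemma 2.1.** *Suppose $g\in\mathbb Q[x][1/q]$ and $\xi\in\mathcal O\langle u_1,\dots,u_r\rangle^n$. If $q\neq0$ and $v(g)\ge0$ at every point of $\xi(\mathcal O^r)$, then $g\circ\xi\in\mathcal O\langle u\rangle$.* ∎

**Hensel's Lemma.** *Let $R$ be $\mathbb Z_p$, $\mathcal O$, or $\mathcal O\langle t\rangle$, and let $G\in R\langle w_1,\dots,w_r\rangle^r$. Suppose $\det G'(0)$ is $p^e$ times a unit of $R$, and $G(0)\equiv0 \bmod p^Q$, for integers $Q>2e$. Then $G$ has exactly one zero in $p^{e+1}R^r$, and this zero lies in $p^{Q-e}R^r$.*

**Proof:** The map $w\mapsto w-G'(0)^{-1}G(w)$ is a contraction of $p^{e+1}R^r$, and it preserves $p^{Q-e}R^r$. ∎

## 3 Towers, Flows, and the Jet Lemma

Fix the constants
$$\sigma:=4n+2,\qquad \kappa:=\sigma+2,\qquad T_0:=\ell,\qquad Q_j:=3nT_{j-1},\qquad T_j:=\kappa Q_j .$$
Then $N=nT_n$. The number $T_j$ is the precision needed after $j$ variables have been treated. When passing from $j-1$ to $j$ we abbreviate $T:=T_{j-1}$ and $Q:=Q_j$.

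**Definition 3.1.** A *tower of height $j$* carries a ring $A_j=\mathbb Q[x][1/q_j]$, a finite ordered list $\mathcal H_j\subset A_j$, and functions $F_1,\dots,F_j\in A_j$. Its *region* and *Jacobian* are
$$\Omega_j:=\{z\in\mathbb C_p^n\mid q_j(z)\ne0,\ v(h(z))\ge0\text{ for all }h\in\mathcal H_j\},\qquad \delta_j:=\det\Big(\frac{\partial F_a}{\partial x_b}\Big)_{a,b\le j}.$$
The unique tower of height $0$ has $q_0=\delta_0=1$ and $\mathcal H_0=(x_1,\dots,x_n,p^{-\ell}f_1,\dots,p^{-\ell}f_s)$. Thus $\Omega_0\cap\mathbb Q_p^n=S$.

Take a tower of height $j-1<n$. By Proposition 3.2 below, $\delta_{j-1}$ is a unit of $A_{j-1}$. So there is a unique derivation $X=X_j$ of $A_{j-1}$ with
$$XF_a=0\quad(a<j),\qquad Xx_j=1,\qquad Xx_b=0\quad(b>j).$$
Put $X^{[i]}:=X^i/i!$. An *extension* of the tower is given by an element $h_*\in\mathcal H_{j-1}$ and integers $m,\nu,i_*$ with
$$0\le m\le T+Q,\qquad 1\le\nu\le i_*\le 2Q,\qquad X^{[i_*]}h_*\neq0 .$$
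For $h\in\mathcal H_{j-1}$ and $i\ge0$, set
$$\tau(i):=\sigma\max\{0,i-Q\},\qquad g_{h,i}:=p^{mi+\tau(i)}X^{[i]}h .$$
Order the pairs $(h,i)$ with $0\le i\le2Q$ lexicographically, and put
$$e(h,i):=\begin{cases}\max\{0,\,i-\nu+1\}&\text{if }(h,i)\text{ precedes }(h_*,i_*),\\ \max\{0,\,i-\nu\}&\text{otherwise.}\end{cases}$$
Finally, define
$$\pi_j:=p^{\nu-i_*}g_{h_*,i_*},\qquad F_j:=p^{\nu-i_*+1}g_{h_*,i_*-1},\qquad A_j:=A_{j-1}[1/\pi_j].$$
The list $\mathcal H_j$ consists of $1/\pi_j$ and the functions $p^{-e(h,i)}g_{h,i}$ with $i\le 2Q$. One of the latter is $\pi_j$. The towers of height $j$ are exactly those obtained in this way. ⋄

Informally, $p^{-m}$ is the radius on which the old functions stay integral in the direction $X$. The function $\pi_j$ is the Taylor coefficient that forbids a larger radius. The weight $\tau$ ensures that only orders up to $2Q$ matter.

**Proposition 3.2.** *We have $\mathcal H_{j-1}\subseteq\mathcal H_j$, and hence $\Omega_j\subseteq\Omega_{j-1}$. The functions $F_1,\dots,F_j$ are integral on $\Omega_j$. The Jacobian $\delta_j$ is a unit of $A_j$, and its valuation on $\Omega_j$ is a constant integer at most $T_j$.*

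**Proof:** The first claim holds because $e(h,0)=0$. The second holds because $e(h_*,i_*-1)\ge i_*-1-\nu$. A column operation gives $\delta_j=\delta_{j-1}\cdot XF_j$, and
$$XF_j=i_*\,p^{\,1-m-\tau(i_*)+\tau(i_*-1)}\,\pi_j. \tag{1}$$
On $\Omega_j$ we have $v(\pi_j)=0$. So by induction $v(\delta_j)$ is constant there, and at most $T+v(i_*)+1\le T+2Q\le T_j$. ∎

When $q_{j-1}(z)\ne0$, the *flow* of $X$ from $z$ is the formal curve $z(t):=\sum_i(X^{[i]}x)(z)\,t^i$. Since $\exp(tX)$ is a ring homomorphism,
$$g(z(t))=\sum_{i\ge0}(X^{[i]}g)(z)\,t^i\qquad\text{for all }g\in A_{j-1}. \tag{2}$$
By the formal Implicit Function Theorem, the flow is the only formal curve through $z$ on which $x_j=z_j+t$ and the functions $F_1,\dots,F_{j-1},x_{j+1},\dots,x_n$ are constant. In particular, $z(t)(t')=z(t+t')$ on any closed disc about $0$ where the flow converges and avoids $\{q_{j-1}=0\}$.

We first show that an approximate flow can be corrected to a true one.

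**Lemma 3.3.** *Take a tower of height $j-1<n$ and a curve $\gamma\in\mathcal O[t]^n$ with $z:=\gamma(0)$. Suppose that $\gamma_j=z_j+p^rt$, that $\gamma_b$ is constant for $b>j$, and that for all $t\in\mathcal O$ and $a<j$,*
$$\gamma(t)+p^T\mathcal O^n\subseteq\Omega_{j-1},\qquad F_a(\gamma(t))\equiv F_a(z)\bmod p^Q .$$
*Then $z(p^rt)$ lies in $\mathcal O\langle t\rangle^n$ and maps $\mathcal O$ into $\Omega_{j-1}$. Consequently $v(X^{[i]}h(z))\ge-ri$ for all $h\in\mathcal H_{j-1}$ and all $i\ge0$.*

**Proof:** For $w=(w_1,\dots,w_{j-1})$ and $a<j$, put
$$G_a(t,w):=F_a\big(\gamma(t)+p^T(w,0)\big)-F_a(z).$$
By Lemma 2.1, these series lie in $\mathcal O\langle t,w\rangle$ and $G(t,0)\equiv0\bmod p^Q$. By Proposition 3.2, $\det\partial G/\partial w$ is $p^e$ times a unit, where
$$e=(j-1)T+v(\delta_{j-1})\le nT<Q/2 .$$
Hensel's Lemma over $\mathcal O\langle t\rangle$ gives a zero $w(t)$ of $G$. Uniqueness over $\mathcal O$ gives $w(0)=0$. The curve $\gamma(t)+p^T(w(t),0)$ stays in $\Omega_{j-1}$, and it has the properties that characterize $z(p^rt)$. The last claim follows from (2) and Lemma 2.1. ∎

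**The Jet Lemma.** *Take a tower of height $j$ and a polynomial map $\xi\in\mathcal O[u]^n$, in any finite number of variables $u$, with $\xi(0)\in\Omega_j$. Suppose that for each $h\in\mathcal H_j$, the Taylor coefficients of $h\circ\xi$ at $0$ of total degree less than $T_j$ are integral. Then*
$$\xi(p^{2j+1}u)+p^{T_j}w\in\Omega_j\qquad\text{for all integral }u,w .$$

**Proof:** We use induction on $j$. For $j=0$, the polynomial $f_a\circ\xi$ has integral coefficients, and those of degree less than $\ell$ are divisible by $p^\ell$. So $f_a(\xi(pu)+p^\ell w)\equiv0\bmod p^\ell$, as required. Now let $j\ge1$.

*Step 1: Truncate the flow.* Consider the formal series
$$\Psi(u,t):=\sum_{i\ge0}p^{mi}(X^{[i]}x)(\xi(u))\,t^i .$$
By (2), for $h\in\mathcal H_{j-1}$ and $i<Q$, the coefficient of $t^i$ in $h\circ\Psi$ is $g_{h,i}\circ\xi$. Since $g_{h,i}$ is an integer multiple of a member of $\mathcal H_j$, the series $h\circ\Psi$ has integral coefficients below total degree $Q$. This applies in particular to the coordinates of $\Psi$.

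Obtain $\psi$ from $\Psi$ by deleting the terms that involve $t$ and have total degree at least $Q$. Then $\psi\in\mathcal O[u,t]^n$, and
$$\psi(u,0)=\xi(u),\qquad\psi_j=\xi_j(u)+p^mt,\qquad\psi_b=\xi_b(u)\quad(b>j).$$
Since $\psi$ and $\Psi$ agree below degree $Q\ge T$, the induction hypothesis applies to $\psi$. It gives
$$\psi(p^{2j-1}u,p^{2j-1}t)+p^Tw\in\Omega_{j-1}\qquad\text{for all integral }u,t,w. \tag{3}$$

*Step 2: Correct the truncation.* For $a<j$, let $B_a(u,t,w)$ be the value of $F_a$ at the point (3). By Lemma 2.1, $B_a\in\mathcal O\langle u,t,w\rangle$. The series $F_a\circ\Psi$ does not depend on $t$, so $B_a(u,t,0)-B_a(u,0,0)$ has no terms of degree less than $Q$. Therefore
$$B_a(pu,pt,p^Qw)\equiv B_a(pu,0,0)\bmod p^Q .$$
So for fixed integral $u$ and $w$, the curve $\gamma(t):=\psi(p^{2j}u,p^{2j}t)+p^{T+Q}w$ satisfies the hypotheses of Lemma 3.3 with $r=m+2j$. At every point $z=\xi(p^{2j}u)+p^{T+Q}w$ we thus have $z\in\Omega_{j-1}$ and
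$$v(g_{h,i}(z))\ge\tau(i)-2ji\qquad(h\in\mathcal H_{j-1},\ i\ge0). \tag{4}$$

*Step 3: Recover integrality.* Let $g=p^{-e(h,i)}g_{h,i}\in\mathcal H_j$. Since $e(h,i)\le i\le2Q$, inequality (4) gives $v(g(z))\ge-(2j+1)i\ge-\sigma Q$. By Lemma 2.1,
$$p^{\sigma Q}\,g\big(\xi(p^{2j}u)+p^{T+Q}w\big)\in\mathcal O\langle u,w\rangle .$$
Note that $T_j-T-Q>\sigma Q$. So in the series $g(\xi(p^{2j+1}u)+p^{T_j}w)$, every term involving $w$ is divisible by $p$. So is every term of degree greater than $\sigma Q$ in $u$. The remaining non-constant terms are divisible by $p$ by our hypothesis on $g\circ\xi$, because $\sigma Q<T_j$. Hence
$$g\big(\xi(p^{2j+1}u)+p^{T_j}w\big)\equiv g(\xi(0))\bmod p .$$
Thus $g$ is integral at these points. Taking $g=\pi_j$ shows that $\pi_j$ has valuation $0$ there, so $1/\pi_j$ is defined and integral as well. ∎

Taking $\xi$ constant in the lemma and its proof gives the following.

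**Corollary 3.4.** *If $z\in\Omega_j$ then $z+p^{T_j}\mathcal O^n\subseteq\Omega_j$. If also $j\ge1$, then (4) holds at $z$, and the flow $z(t)$ of $X_j$ converges and lies in $\Omega_{j-1}$ whenever $v(t)\ge m+2j$.* ∎

## 4 From Towers to Cells: Proving Assertion (0)

**Lemma 4.1.** *Take a tower of height $j-1<n$ and a point $z\in\Omega_{j-1}\cap\mathbb Q_p^n$. Then exactly one extension has $z\in\Omega_j$.*

**Proof:** All finite valuations at $z$ are integers. So $z\in\Omega_j$ says exactly the following about the pairs $(h,i)$ with $i\le 2Q$:

(a) every $g_{h,i}(z)$ is integral;

(b) $\nu=\max_{(h,i)}\big(i-v(g_{h,i}(z))\big)$, and $(h_*,i_*)$ is the first pair attaining this maximum.

Given (b), the requirement $\nu\ge1$ says that (a) fails with $m-1$ in place of $m$. So $m$ must be the least integer satisfying (a). Then (b) determines the remaining data, and (a) gives $\nu\le i_*$.

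It remains to check that this least integer exists and lies in $[0,T+Q]$. Since $g_{x_j,1}=p^m$, condition (a) forces $m\ge0$. By Corollary 3.4 and Lemma 2.1, the line through $z$ on which only $x_j$ moves, by $p^{T+Q}t$, satisfies the hypotheses of Lemma 3.3. So (a) holds for $m=T+Q$. ∎

For an extension of height $j$, define
$$k_j:=m+\kappa,\qquad b_j:=v(i_*)+1+\kappa-\tau(i_*)+\tau(i_*-1).$$
Then $k_j\le T_j$, $b_j>0$, and $p^{b_j}\le2Q_j\,p^{\kappa+1}$.

**Lemma 4.2.** *Let $z\in\Omega_j$ with $j\ge1$. Then $z(t)\in\Omega_j$ whenever $v(t)\ge k_j-1$. If also $z\in\mathbb Q_p^n$, then $t\mapsto F_j(z(p^{k_j}t))$ is a bijection from $\mathbb Z_p$ onto $F_j(z)+p^{b_j}\mathbb Z_p$.*

**Proof:** We claim that $v(g_{h,i}(z))\ge\max\{0,i-\nu\}$ for *all* $i\ge 0$. For $i\le2Q$ this follows from $z\in\Omega_j$. For $i>2Q$ we have $\tau(i)>\sigma i/2=(2n+1)i$, so it follows from (4).

By (2),
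$$g_{h,i}\big(z(p^{m+\sigma}t)\big)=\sum_{i'\ge i}\binom{i'}{i}\,g_{h,i'}(z)\;p^{\,\tau(i)-\tau(i')+\sigma(i'-i)}\;t^{\,i'-i}.$$
The exponent of $p$ here is nonnegative. For $i'>i$ the claim gives $v(g_{h,i'}(z))\ge e(h,i)$. Therefore
$$p^{-e(h,i)}g_{h,i}\big(z(p^{m+\sigma}t)\big)\in\mathcal O[[t]]\qquad(i\le2Q).$$
So for $v(t)\ge1$ these functions remain integral and $\pi_j$ keeps valuation $0$. Since $m+\sigma+1=k_j-1$, this and Corollary 3.4 prove the first statement.

Now let $z\in\mathbb Q_p^n$. We have just seen that $\pi_j(z(p^{k_j}t))=\sum a_it^i$ with $a_0\in\mathbb Z_p^*$ and $v(a_i)\ge2i$. Integrating (1) gives
$$F_j(z(p^{k_j}t))=F_j(z)+\epsilon\,p^{b_j}\Big(a_0t+\sum_{i\ge1}\frac{a_i}{i+1}\,t^{i+1}\Big)$$
for some $\epsilon\in\mathbb Z_p^*$. Since $v(a_i/(i+1))\ge i$, the series in parentheses lies in $\mathbb Z_p\langle t\rangle$ and is congruent to $a_0t$ mod $p$. By Hensel's Lemma it permutes $\mathbb Z_p$. ∎

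**Lemma 4.3.** *In any tower of height $j$, the members of $\mathcal H_j$ and the functions $F_a$ can be written as quotients of integer polynomials with common denominator $q_j$. These polynomials have degree at most $dN^{O(j)}$. If the $f_a$ are reduced mod $p^\ell$, their coefficients have at most $N^{O(j+1)}\log(2pd)$ bits, and they can be computed in $O(j+1)$ stages of basic operations.*

**Proof:** Suppose that the degrees at height $j-1$ are at most $D$, and write $q=q_{j-1}$. Put $J:=q^{2j-2}\delta_{j-1}$ and $W:=qJ$. By Cramer's Rule, $J$ and the coefficients of the derivation $\Xi:=JX$ are integer polynomials of degree at most $2nD$. Then $X^i(P/q)=P_i/W^{2i+1}$, where
$$P_0=PJ,\qquad P_{i+1}=q\big(W\,\Xi P_i-(2i+1)P_i\,\Xi W\big). \tag{5}$$
Since $W$ is a unit of $A_{j-1}$, we may take $q_j$ to be an integer multiple of $W^{4Q+1}$ times the numerator of $\pi_j$.

Each of the $2Q$ steps of (5) is a linear map that raises the degree by $O(nD)$. So degrees grow by a factor $O(nQ)$ in all. A bound $H$ on the bit length of the coefficients becomes $N^{O(1)}(H+\log(2pD))$. The $P_i$ are given by iterated matrix products. ∎

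### 4.1 The Proof of Assertion (0) of Theorem 1.2

For a tower of height $j$, let
$$Y_j:=\{z\in\Omega_j\cap\mathbb Q_p^n\mid F_a(z)\in\{0,1,\dots,p^{b_a}-1\}\text{ for all }a\le j\}.$$
Thus $Y_0=S$. Fix a tower of height $j-1$ and a point $z\in Y_{j-1}$. By Lemma 4.1, $z$ lies in $\Omega_j$ for exactly one extension. By Lemma 4.2, the disc $z(p^{k_j}\mathbb Z_p)$ lies in the same $\Omega_j$. Since $F_1,\dots,F_{j-1}$ are constant on this disc, it lies in $Y_{j-1}$ and meets $Y_j$ in exactly one point. Hence
$$(y,t)\mapsto y(p^{k_j}t)$$
is a bijection onto $Y_{j-1}$ from the disjoint union, over all extensions, of the sets $Y_j\times\mathbb Z_p$.

Now take a tower of height $n$ and $z\in\Omega_n$. Let $\Phi_z(t)$ be the point reached from $z$ by flowing along $X_n$ for time $p^{k_n}t_n$, then along $X_{n-1}$ for time $p^{k_{n-1}}t_{n-1}$, and so on down to $X_1$. Composing our bijections gives
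$$S=\bigsqcup_{\text{towers of height }n}\ \bigsqcup_{y\in Y_n}\Phi_y(\mathbb Z_p^n). \tag{6}$$
The flow of $X_j$ translates $x_j$ and fixes $x_{j+1},\dots,x_n$. So the $j$-th coordinate of $\Phi_z$ is $p^{k_j}t_j+\tilde\Phi_j(t_{j+1},\dots,t_n)$ for some function $\tilde\Phi_j$.

*The sets in (6) are cells.* For $h\in\mathcal H_0$ and a multi-index $\alpha$, put
$$h_\alpha:=p^{\sum k_j\alpha_j}\,X_n^{[\alpha_n]}\cdots X_1^{[\alpha_1]}h .$$
If $g\in A_{j-1}$ is integral on $\Omega_j$, then so is $p^{(k_j-1)i}X_j^{[i]}g$, by Lemmas 4.2 and 2.1. Applying this for $j=1,\dots,n$ in turn shows that $v(h_\alpha)\ge|\alpha|$ on $\Omega_n$. Repeated use of (2) then gives
$$h(\Phi_z(t))=\sum_\alpha h_\alpha(z)\,t^\alpha. \tag{7}$$
So for $y\in Y_n$, each $\tilde\Phi_j$ is congruent mod $p^N$ to a polynomial $\tilde\varphi_j$ of degree less than $N$ with coefficients in $[0,p^N)$. Since $\sum k_j\le nT_n=N$, we obtain a triangular map $\varphi\equiv\Phi_y \bmod p^N$ defining a cell of order $N$. Taking $h=p^{-\ell}f_a$ in (7) shows that $p^\ell$ divides $f_a\circ\varphi$.

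To see that $\varphi(\mathbb Z_p^n)=\Phi_y(\mathbb Z_p^n)$, fix $t\in\mathbb Z_p^n$ and solve $\varphi(t')=\Phi_y(t)$ for $t'_n,\dots,t'_1$ in turn. Descending induction gives
$$t'_j\equiv t_j\bmod p^{\,N-k_j-\cdots-k_n},$$
so $t'\in\mathbb Z_p^n$. The same argument works with $\varphi$ and $\Phi_y$ exchanged.

*The number of cells.* We have $\#\mathcal H_j\le(n+s)N^j$, and a tower of height $j-1$ has at most $N^3\,\#\mathcal H_{j-1}$ extensions. So there are at most $s^nN^{O(n^2)}$ towers of height $n$. For each tower, $F:=(F_1,\dots,F_n)$ takes at most $(Np^{\kappa+1})^n$ values $c$ on $Y_n$.

Neither $q_n$ nor $\delta_n$ vanishes on $Y_n$. So the points of $Y_n$ with $F=c$ are non-degenerate roots of the square system $q_n\cdot(F-c)$. By Lemma 4.3 and Bézout's Theorem, there are at most $d^nN^{O(n^2)}$ of them. The total is at most $(sd)^n(pN)^{O(n^2)}=(sd)^n(n^np\ell)^{O(n^2)}$. ∎

## 5 Root Clusters, Elimination, and Assertion (1)

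To compute the cells we must approximate the points of $Y_n$ to exponentially many digits. Lifting one digit at a time would take too many stages, so we start with a parallel algorithm in one variable. It repeatedly halves a cluster of roots, as parallel root finding over $\mathbb C$ does [Nef94].

**Lemma 5.1.** *Let $U\in\mathbb Z[t]$ have degree $D\ge1$ and coefficients of absolute value less than $2^H$, and let $L\ge1$. We can compute a list of at most $D$ residues mod $p^L$ that includes the residues of all roots of $U$ in $\mathbb Z_p$. This takes $O(\log 2D)$ stages of basic operations on data of length $(DHLp)^{O(1)}$.*

**Proof:** Let $w(a,r)$ be the number of roots $\beta\in\mathbb C_p$, with multiplicity, such that $v(\beta-a)\ge r$. Call a class $a\bmod p^r$, with $a\in\mathbb Z$ and $0\le r\le L$, *live* if $w(a,r)>0$. There are at most $D$ live classes for each $r$. We can read off $w(a,r)$ as the largest index of a coefficient of least valuation in $U(a+p^rt)$.

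We maintain a list of live classes, starting with $0\bmod p^0$ if it is live. A round keeps the classes with $r=L$ and replaces each other class $a \bmod p^r$ by smaller ones. We will ensure that each root $\alpha\in a+p^r\mathbb Z_p$ lies in a new class $a'\bmod p^{r'}$ with
$$r'=L\qquad\text{or}\qquad w(a',r')\le w/2,\qquad\text{where }w:=w(a,r).$$
After $\lfloor\log_2D\rfloor+1$ rounds, the classes with $r=L$ form the required list.

Let $\rho\in\{r,\dots,L-1\}$ be maximal with $w^*:=w(\alpha,\rho)>w/2$. It suffices to produce the class of $\alpha$ mod $p^{\rho+1}$. Two disjoint balls cannot each hold more than half of the $w$ roots. So for any root $\beta$,
$$v(\beta-\alpha)\ge\rho\iff v(\beta-a)\ge r\ \text{ and }\ w(\beta,\rho)>w/2. \tag{8}$$
We detect the right-hand side with a rational function. Put $\varepsilon:=1/(2D^2)$, $M:=(L+H)/\varepsilon$, and $U_i:=p^{(\rho-\varepsilon)iM}\,(U^{(i)}/i!)^M\in\mathbb Q[t]$. Define
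$$E(t):=\frac{\sum_{i>w/2}U_i(t)}{\sum_{i\ge0}U_i(t)}\cdot\frac1{1+p^{-(r-\varepsilon)M}(t-a)^M}.$$
For roots $\beta$ and $\beta'$, the valuations $v(\beta-\beta')$ and $v(\beta-a)$ are infinite or have denominator at most $D^2$. So they differ from $\rho-\varepsilon$ and $r-\varepsilon$ by at least $\varepsilon$.

Factoring $U(\beta+t)$ now shows that the $U_i(\beta)$ with $i=w(\beta,\rho)$ has smaller valuation than all the others, by at least $M\varepsilon=L+H$. The two terms in the second denominator also differ in valuation by at least $L+H$. Hence neither denominator vanishes at $\beta$. Moreover, mod $p^{L+H}$, the value $E(\beta)$ is $1$ if the conditions in (8) hold and $0$ otherwise.

Let $C$ be the companion matrix of $U$. Every root has valuation at least $-H$, so
$$\operatorname{Tr}\big(C\,E(C)\big)=\sum_\beta\beta E(\beta)\equiv w^*\alpha\bmod p^\rho .$$
Given $\rho$ and $w^*$, this leaves at most $p^{1+v(w^*)}\le pD$ possibilities for $\alpha$ mod $p^{\rho+1}$. We try all $\rho$, all $w^*$, and all these possibilities in parallel. We then discard duplicates and classes that are not live. ∎

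The next lemma is Canny's perturbation method [Can90].

**Lemma 5.2.** *Let $G_1,\dots,G_n\in\mathbb Z[x]$ have degree less than $D$. For each $b$, we can compute a nonzero $U_b\in\mathbb Z[t]$ of degree at most $D^n$ that vanishes at the $b$-th coordinate of every non-degenerate root of $G$ in $\mathbb C_p^n$. This takes $O(1)$ stages of basic operations on matrices of order $(2nD)^{O(n)}$.*

**Proof:** The rules $x_a^D\to-\eta G_a$ lower the degree in $x$. So $nD$ applications of a fixed linear map reduce any polynomial of degree at most $nD$ to a combination of the monomials $x^\alpha$ with all $\alpha_a<D$. This yields a matrix over $\mathbb Z[\eta]$ for multiplication by $x_b$ on these monomials. Let $\chi(\eta,t)$ be its characteristic polynomial, and let $U_b(t)$ be the leading coefficient of $\chi$ with respect to $\eta$.

A non-degenerate root $y$ of $G$ deforms to a root $y(\epsilon)\in\mathbb C_p[[\epsilon]]^n$ of the system $(G_a+\epsilon x_a^D)_a$. The values of our monomials at $y(\epsilon)$ form an eigenvector of the matrix at $\eta=1/\epsilon$. So $\chi(1/\epsilon,y_b(\epsilon))=0$. Clearing denominators and setting $\epsilon=0$ gives $U_b(y_b)=0$. ∎

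### 5.1 The Proof of Assertion (1) of Theorem 1.2

Reduce the input mod $p^\ell$, write it densely, and construct all towers of height $n$ by Lemma 4.3. For each tower, and each $c$ with $0\le c_a<p^{b_a}$, do the following.

1. Apply Lemma 5.2 to $q_n\cdot(F-c)$. Apply Lemma 5.1 with $L=6N$ to each $U_b$, taking the empty list if $U_b$ is constant.
2. Form all $z\in\mathbb Z^n$ whose coordinates come from these $n$ lists. Keep those with $z\in\Omega_n$ and $F(z)\equiv c\bmod p^{5N}$.
3. Keep one such $z$ from each class mod $p^{T_n+3N}$.
4. For each remaining $z$, output $k_1,\dots,k_n$ and the reductions mod $p^N$ of the series $\tilde\Phi_j$ belonging to $\Phi_z$.

*Correctness.* Let $z\in\Omega_n\cap\mathbb Z_p^n$. By Corollary 3.4 and Lemma 2.1, the map $w\mapsto F(z+p^{T_n}w)$ lies in $\mathbb Z_p\langle w\rangle^n$. Its Jacobian has valuation at most $(n+1)T_n\le2N$.

So if $z$ survives Step 2, Hensel's Lemma gives exactly one $y\in Y_n$ with $F(y)=c$ and $y\equiv z\bmod p^{T_n+3N}$. Conversely, each $y\in Y_n$ with $F(y)=c$ is congruent mod $p^{6N}$ to some candidate $z$, and this candidate survives Step 2. Thus the points left after Step 3 correspond bijectively to these $y$.

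The functions $h_\alpha$ are integral on $y+p^{T_n}\mathcal O^n$. So $h_\alpha(z)\equiv h_\alpha(y)\bmod p^N$ by Lemma 2.1, and Step 4 outputs exactly the maps of Section 4.1.

*Complexity.* Step 4 needs only the $h_\alpha$ with $|\alpha|<N$. These are found by $n$ more applications of a recurrence of the form (5), and have degree at most $dN^{O(n)}$. For each tower and each $c$, Step 2 examines at most $(dN^{O(n)})^{n^2}$ candidates. Since $N\le\Lambda^{O(n^2)}$, all the data have total length at most $Z=\Lambda^{O(n^5)}$. There are $O(n+\log Z)$ stages, and $\log Z$ is polynomial in the input size. The bounds now follow from Section 2. ∎

## 6 Eliminating Quantifiers: Proving Assertions (2) and (3)

Eliminating one block produces exponentially many congruences. So we first need a partition adapted to all of them, found without running through all their truth assignments.

**Lemma 6.1.** *Given congruences $f_a\equiv0\bmod p^{\ell_a}$ with $1\le a\le s$ and $1\le\ell_a\le\ell$, we can partition $\mathbb Z_p^n$ into cells of order $2sN$ on each of which every congruence has a constant truth value. This takes $(n\log\Lambda)^{O(1)}$ stages of basic operations on data of length $\Lambda^{O(n^5)}$.*

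**Proof:** Put $\Pi_a:=f_a^2+p^{2\ell_a-1}$ and $\Pi:=\prod_a\Pi_a$. On $\mathbb Z_p^n$ we have $v(\Pi_a)=\min\{2v(f_a),\,2\ell_a-1\}$. So $v(\Pi_a)$ determines the truth of the $a$-th congruence, and $v(\Pi)<2s\ell$. Thus $\mathbb Z_p^n$ is the disjoint union of the solution sets of
$$\Pi\equiv up^b\bmod p^{b+1}\qquad(0<u<p,\ \ 0\le b<2s\ell).$$
Apply Assertions (0) and (1) to each of these congruences.

For each resulting map $\varphi$, the polynomial $p^{-b}\,\Pi\circ\varphi$ has integer coefficients and reduces to a nonzero constant mod $p$. Since $\mathbb F_p[t]$ is a domain whose units are constants, each $\Pi_a\circ\varphi$ is a power of $p$ times a polynomial with nonzero constant reduction. So $v(\Pi_a)$ is constant on the cell. ∎

**Lemma 6.2.** *A cell of order $N'$ in $\mathbb Z_p^n$ is defined by $n$ congruences of degree at most $(N')^n$ modulo $p^{(2N')^n}$. These can be computed in $O(n)$ stages of basic operations.*

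**Proof:** The inverse of $\varphi$ on $\mathbb Q_p^n$ is given, for $j=n,\dots,1$, by
$$t_j(x)=p^{-k_j}\big(x_j-\tilde\varphi_j(t_{j+1}(x),\dots,t_n(x))\big).$$
By induction, $t_j(x)$ is a polynomial of degree at most $(N')^{n-j}$ whose denominator divides $p^{(2N')^{n-j+1}}$. The cell is the set where all the $t_j(x)$ are integral. ∎

### 6.1 The Proof of Assertion (2)

We work outward from the innermost block. At each step we hold a partition of $\mathbb Z_p^{n'}$ into cells, where $n'$ counts the variables not yet eliminated. The current subformula is constant on each cell, and we record its value. Initially, Lemma 6.1 supplies the partition, and we evaluate the quantifier-free part at the points $\varphi(0)$.

Order the variables so that the next block is $x_1,\dots,x_r$. The projection $C'$ of a cell $C$ to the last $n'-r$ coordinates is the cell given by $(\varphi_{r+1},\dots,\varphi_{n'})$. The fiber of $C$ over any point of $C'$ has measure $p^{-k_1-\cdots-k_r}$. So over a point $y$, the fraction of tuples $(x_1,\dots,x_r)$ satisfying the subformula is
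$$\mu(y)=\sum_{C\text{ true},\ y\in C'}p^{-k_1(C)-\cdots-k_r(C)}. \tag{9}$$

Describe all the $C'$ by congruences, using Lemma 6.2, and apply Lemma 6.1 to these congruences. Then $\mu$ is constant on each new cell, and we compute it at one integer point of the cell. The quantifiers $\exists$ and $\forall$ ask whether $\mu>0$ and whether $\mu=1$. A counting quantifier asks whether $\mu>\theta$. This gives the truth values for the next step. When $r=n'$, the sum (9) is a single number and no new partition is needed.

After the last block, the true cells partition the set defined by the formula. Lemma 6.2 turns their union into a quantifier-free formula.

Each block replaces $\Lambda$ by at most $\Lambda^{O(n^5)}$. So all partitions and congruences have total length at most $\Lambda^{(2n)^{O(\omega+1)}}$, and there are $((2n)^{\omega+1}\log\Lambda)^{O(1)}$ stages. Reading the input and evaluating its Boolean part cost a further polynomial in the size. The stated bounds follow from Section 2. ∎

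### 6.2 The Proof of Assertion (3)

For fixed $\omega$, the space bound in Assertion (2) is polynomial. This settles the case of sentences. A formula with $r$ free variables defines a union of classes mod $p^\ell$. Their number is $p^{r\ell}$ times the measure of this union, which gives
$$\sum_{C\text{ true}}p^{\,r\ell-k_1(C)-\cdots-k_r(C)}.$$
Computing this sum takes $O(1)$ more stages. ∎

## 7 The Proof of Corollary 1.3

Let $R$ be the resultant of the $n$ partial derivatives of $f$. It is a nonzero integer with at most exponentially many bits, and it can be computed in polynomial space [Can88, Can90]. For each $j$, the ideal of $\mathbb Z[x]$ generated by these derivatives contains $R$ times a power of $x_j$. So at every primitive $x\in\mathbb Z_p^n$ we have
$$e_x:=\min_jv\big(\partial f/\partial x_j(x)\big)\le e:=v(R).$$
Taylor expansion gives $f(x+p^{e+1}w)=f(x)+p^{e+1+e_x}G(w)$, where $G$ reduces mod $p$ to a nonzero linear form. By Hensel's Lemma, $G$ carries Haar measure on $\mathbb Z_p^n$ to Haar measure on $\mathbb Z_p$, and is surjective.

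Hence $p^{-\ell(n-1)}M_\ell$ is constant for $\ell\ge2e+1$, and it is nonzero iff $f$ has a primitive root in $\mathbb Z_p^n$. The integer $2e+1$ has polynomially many bits, and primitivity is a Boolean combination of congruences mod $p$. So Assertion (3) computes $M_{2e+1}$ in polynomial space. ∎
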